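\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\pb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\quinv}{quinv}

\begin{document}
\title[Log-concavity of Kostka--Foulkes polynomials]{Log-concavity of the Schur and monomial expansions of $q$-Whittaker and modified Hall--Littlewood polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every real $q\geq 0$, the Kostka--Foulkes polynomial $K_{\lambda\mu}(q)$ is log-concave along all root directions, both in the weight $\mu$ and in the shape $\lambda$. This is a $q$-analogue of the theorem of Huh--Matherne--M\'esz\'aros--St.~Dizier on weight multiplicities. We construct an algebra satisfying the Hodge--Riemann relations, with a nef bundle whose Chern numbers are the coefficients of a modified Hall--Littlewood polynomial. It also follows that the normalized $q$-Whittaker and modified Hall--Littlewood polynomials are Lorentzian. Finally, we apply these results to unipotent characters of finite general linear groups and to subgroups of abelian $p$-groups.
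\end{abstract}
\maketitle

\section{Introduction}
Let $\mu$ be a partition and $\mu'$ its conjugate. The modified Hall--Littlewood function $Q'_\mu$ and the $q$-Whittaker function $W_{\mu'}$ have the Schur expansions
\[ Q'_\mu=\sum_\lambda K_{\lambda\mu}(q)\,s_\lambda,\qquad W_{\mu'}=\omega Q'_\mu=\sum_\lambda K_{\lambda\mu}(q)\,s_{\lambda'}. \]
The coefficients are the Kostka--Foulkes polynomials, which are Lusztig's $q$-analogues of weight multiplicities in type $A$. Many positive formulas are available for them and for the monomial coefficients. Bhattacharya--Ratheesh--Viswanath \cite{BRV} relate three of the monomial formulas by bijections, namely the fermionic formula \cite{Kir} and the inv and quinv formulas \cite{HHL,AMM}. Such formulas compute one coefficient at a time. Our interest is in how neighbouring coefficients compare.

We recall that Okounkov \cite{Ok} proposed log-concavity as a general property of multiplicities. His conjecture for Littlewood--Richardson coefficients is false \cite{CDW}. However, Huh--Matherne--M\'esz\'aros--St.~Dizier \cite{HMMS} proved that the Kostka numbers $K_{\lambda\mu}(1)$ are log-concave when $\mu$ moves along a root. They did so by showing that normalized Schur polynomials are Lorentzian in the sense of \cite{BH}. The Lorentzian property has since been established for skew Schur, key and Schubert polynomials \cite{Zh,NW}.

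In this article we prove log-concavity for the graded multiplicities. For every real $q\geq0$ and every root $\alpha$, we show that
\[ K_{\lambda\mu}(q)^2\geq K_{\lambda,\mu+\alpha}(q)\,K_{\lambda,\mu-\alpha}(q)
\quad\text{and}\quad
K_{\lambda\mu}(q)^2\geq K_{\lambda+\alpha,\mu}(q)\,K_{\lambda-\alpha,\mu}(q) \]
whenever the indices are partitions. Both follow from one statement: a certain symmetric matrix of Kostka--Foulkes polynomials has at most one positive eigenvalue (Theorem~\ref{thm:main}). The same construction shows that the normalizations of $W_\lambda$ and $Q'_\mu$ are Lorentzian. In particular, the sums in the fermionic, inv and quinv formulas are log-concave in the $x$-weight along roots.

The argument of \cite{HMMS} uses the Hodge index theorem on a projective variety. For an arbitrary real $q$ we have no such variety. We replace it by a tower of formal projective bundles, in which each step multiplies one Chern root by $q$. The main work is to show that a tautological bundle on this tower is nef, although its Chern roots need not be.

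Hodge--Riemann relations for characteristic classes of positive bundles have been developed by Ross--Toma \cite{RT} and Lu--Zheng \cite{LZ}, and formal notions of nefness appear in the work of Li \cite{Li}. The tools in \S\ref{sec:kahler} and \S\ref{sec:nef} belong to this circle of ideas, and we claim no priority for them. We prove them in the form we need, starting from three standard facts.

\section{Constant terms and Lorentzian polynomials}
Fix $\ell\geq1$ and let $\be_1,\dots,\be_\ell$ be the standard basis of $\mathbb Z^\ell$. We regard partitions with at most $\ell$ parts as elements of $\N^\ell$, and put $\rho=(\ell-1,\dots,1,0)$. For $\gamma\in\N^\ell$ let
\begin{equation}\label{eq:JT}
s_\gamma=\det(h_{\gamma_a-a+b})=[v^\gamma]\prod_{a<b}(1-v_b/v_a)\prod_a\sum_{m\geq0}h_mv_a^m .
\end{equation}
We expand the product
\[ \Omega_q(z)=\prod_{1\leq i<j\leq\ell}\frac{1-z_j/z_i}{1-qz_j/z_i} \]
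as a power series in the ratios $z_j/z_i$ with $i<j$. The raising operator formula for $Q'_\mu$ \cite[Chapter III]{Mac} says that, for a partition $\mu\in\N^\ell$ and a symmetric function $f$,
\begin{equation}\label{eq:CT}
\langle Q'_\mu,f\rangle=[z^\mu]\,f(z_1,\dots,z_\ell)\,\Omega_q(z),
\end{equation}
where $\langle\,,\rangle$ is the Hall inner product. For arbitrary $\gamma\in\N^\ell$ and $\delta\in\mathbb Z^\ell$ we therefore define
\begin{equation}\label{eq:K}
K_{\gamma,\delta}(q)=[z^\delta]\,s_\gamma(z_1,\dots,z_\ell)\,\Omega_q(z).
\end{equation}
When both indices are partitions this is the usual Kostka--Foulkes polynomial, which lies in $\N[q]$.

The \emph{normalization} of $f=\sum c_\alpha x^\alpha$ is $\sum c_\alpha x^\alpha/\alpha!$. A homogeneous polynomial is \emph{Lorentzian} if it is a limit of homogeneous polynomials whose coefficients are all positive and whose iterated partial derivatives of degree two each have at most one positive eigenvalue \cite[Theorem 2.25]{BH}. For the normalization of $f$, these derivatives have Hessians $(c_{\beta+\be_a+\be_b})_{a,b}$.

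We shall use the following observation repeatedly. If a real symmetric matrix $M$ has at most one positive eigenvalue, then none of its principal $2\times2$ submatrices is positive definite. Hence
\begin{equation}\label{eq:minor}
M_{aa}\geq0\ \Longrightarrow\ M_{ab}^2\geq M_{aa}M_{bb}.
\end{equation}

\section{K\"ahler algebras}\label{sec:kahler}
\subsection{Polarizations}
By an \emph{algebra of dimension $d$} we mean a finite-dimensional commutative graded algebra $A=A^0\oplus\dots\oplus A^d$ with $A^0=\R$, together with a linear form $\int_A$ supported on $A^d$ for which the pairing $\int_A uv$ is perfect. Write $b_i(A)=\dim A^i$. For a nonzero homogeneous $e\in A$, let
\[ A_e=A/\Ann(e),\qquad \int_{A_e}u=\int_A eu . \]
This is an algebra of dimension $d-\deg e$.

An element $L\in A^1$ is \emph{Lefschetz} if $L^{d-2i}\colon A^i\to A^{d-i}$ is bijective for all $i\leq d/2$. An element $u\in A^i$ with $i\leq d/2$ is \emph{primitive} if $L^{d-2i+1}u=0$. A Lefschetz element \emph{polarizes} $A$ if the Hodge--Riemann relations hold:
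\[ (-1)^i\int_A L^{d-2i}u^2>0\quad\text{for all nonzero primitive }u\in A^i. \]
By the Lefschetz decomposition, $L$ polarizes $A$ if and only if, for each $i\leq d/2$, the form $\int_A L^{d-2i}uv$ on $A^i$ is nondegenerate with signature
\begin{equation}\label{eq:sig}
\sum_{j\leq i}(-1)^j\bigl(b_j(A)-b_{j-1}(A)\bigr).
\end{equation}
In particular, if $A$ has dimension $2$ and admits a polarization, then the form $\int_Auv$ on $A^1$ has exactly one positive eigenvalue. We call this the \emph{Hodge index property}.

The three standard facts that we use are the following.
\begin{enumerate}
\item[(C)] \emph{Continuity.} Let the multiplication of $A$ and the element $L$ vary continuously on a fixed graded vector space. Then polarizing is an open condition. In a connected family of Lefschetz elements, either all polarize or none does. This follows from \eqref{eq:sig}.
\item[(T)] \emph{Tensor products.} If $L$ polarizes $A$ and $L'$ polarizes $A'$, then $L+L'$ polarizes $A\otimes A'$; see \cite[\S7]{AHK}.
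\item[(D)] \emph{Descent.} Suppose that $L$ polarizes $A$, that $0\neq N\in A^1$, and that $N+sL$ polarizes $A$ for every $s>0$. Then $L$ polarizes $A_N$. This is the descent lemma of Cattani--Kaplan--Schmid \cite{CKS}; see \cite[\S3]{Cat}.
\end{enumerate}

\subsection{Ample and nef classes}
A \emph{K\"ahler algebra} is an algebra $A$ with a chosen connected component $\cK\subset A^1$ of its set of polarizing elements. This component is an open cone. Its elements are called \emph{ample}, and those of its closure \emph{nef}. The proof of the next lemma is a linear algebra version of the curvature computation for period domains \cite{GS}.

\begin{lemma}\label{lem:convex}
The cone $\cK$ is convex.
\end{lemma}
\begin{proof}
Fix bases of the $A^i$. For any linear operator $L$ of degree one on $A$, put
\[ \Phi(L)=\prod_{i<d/2}\bigl|\det(L^{d-2i}\colon A^i\to A^{d-i})\bigr|^{\,d-2i}. \]
This function is continuous, and it is positive exactly when $L$ has the Lefschetz property. Let $H$ act on $A^i$ by $2i-d$. When $\Phi(L)>0$, there is a unique operator $\Lambda$ of degree $-1$ with $[L,\Lambda]=H$, and it depends smoothly on $L$.

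Now let $L\in\cK$ and $N\in A^1$, and put $X=\frac12[N,\Lambda]$. Since $N$ commutes with $L$, we have $[X,L]=N$. Thus the curve $e^{sX}Le^{-sX}$ is tangent to $L+sN$ at $s=0$. Differentiating along it gives $\partial_N\Lambda=[X,\Lambda]$ and $\partial_N\log\Phi=\tr(HX)=\tr(N\Lambda)$. Consequently
\[ \partial_N^2\log\Phi=\tr(N[X,\Lambda])=-2\tr(X^2). \]

We claim that $X$ has real eigenvalues. Let $\sigma=e^Le^{-\Lambda}e^L$. If $u\in A^m$ is primitive and $k=d-2m$, then $\sigma(L^ju/j!)=(-1)^jL^{k-j}u/(k-j)!$. By the Hodge--Riemann relations, $(-1)^i\int u\cdot\sigma v$ is therefore a positive definite symmetric form on $A^i$. The operators $N$ and $\Lambda$ are self-adjoint for the pairing $\int uv$, the latter by its uniqueness, so $X$ is skew-adjoint for it. If $N\neq 0$, then $N$ is a highest weight vector of weight $2$ in the $\mathfrak{sl}_2$-module $\operatorname{End}A$. So $X$ is a zero weight vector of a three-dimensional irreducible module, and $\sigma X=-X\sigma$. It follows that $X$ is self-adjoint for the positive definite form, which proves the claim.

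Hence $\log\Phi$ is concave on every segment contained in $\cK$. Fix $L_0\in\cK$, and consider the set of $L\in\cK$ with $[L_0,L]\subset\cK$. It is nonempty and open. On each such segment we have $\Phi\geq\min(\Phi(L_0),\Phi(L))$. A limit of such segments with endpoint in $\cK$ thus consists of Lefschetz elements, and lies in $\cK$ by (C). So the set is also closed in $\cK$, and equals $\cK$.
\end{proof}

It follows that a sum of nef classes is nef, and that the sum of an ample class and a nef class is ample. If $N\neq0$ is nef, then by (D) all ample classes polarize $A_N$. We make $A_N$ a K\"ahler algebra using the component that contains their images. Nef classes remain nef on $A_N$.

\begin{lemma}\label{lem:lor}
If $L_1,\dots,L_n$ are nef classes on a K\"ahler algebra $A$ of dimension $d$, then the normalization of $\sum_{|\alpha|=d}x^\alpha\int_AL^\alpha$ is Lorentzian.
\end{lemma}
\begin{proof}
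By taking limits, we may assume that the $L_a$ are ample. Repeated descent shows that $A_{L^\beta}$ is K\"ahler for $|\beta|\leq d$. For $|\beta|=d$ this says $\int_AL^\beta>0$. For $|\beta|=d-2$ the Hodge index property gives the condition on Hessians.
\end{proof}

\section{Nef bundles}\label{sec:nef}
Throughout this section $A$ is a K\"ahler algebra of dimension $d$.

\subsection{Projective bundles}
A \emph{bundle} $E$ of rank $r\geq0$ on $A$ is a polynomial
\[ P_E(\eta)=\eta^r-c_1(E)\eta^{r-1}+\dots+(-1)^rc_r(E),\qquad c_i(E)\in A^i. \]
For a symmetric function $f$, we define $f(E)\in A$ by the substitution $e_i\mapsto c_i(E)$. A class $\xi\in A^1$ is identified with the rank one bundle $\eta-\xi$, and $\one^m$ denotes the trivial bundle $\eta^m$. We define $E\oplus F$, $E\otimes\xi$, and $tE$ for real $t$, by
\[ P_{E\oplus F}=P_EP_F,\qquad P_{E\otimes\xi}(\eta)=P_E(\eta-\xi),\qquad c_i(tE)=t^ic_i(E). \]
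These are operations on Chern classes only. Note that $tE$ has the same rank as $E$.

For $r\geq1$, let $A\pb E=A[\eta]/(P_E(\eta))$. It is free over $A$ with basis $1,\dots,\eta^{r-1}$. It is an algebra of dimension $d+r-1$, with
\begin{equation}\label{eq:push}
\int_{A\pb E}u\,\eta^m=\int_Au\,h_{m-r+1}(E)\qquad(u\in A,\ m\geq0).
\end{equation}
We call $\eta$ its \emph{generator}. Since $\eta$ is a root of $P_E$, there is a bundle $E/\eta$ of rank $r-1$ on $A\pb E$ with $E=(E/\eta)\oplus\eta$.

Given bundles $E_1,\dots,E_s$ on $A$ of positive rank, consider $A\pb{E_1}\cdots\pb{E_s}$ with generators $\eta_a$. For $t_a>0$, the classes $t_a\eta_a$ identify this algebra with $A\pb{t_1E_1}\cdots\pb{t_sE_s}$, up to a positive factor in the integral. At $t_1=\dots=t_s=0$, the latter is the tensor product of $A$ with truncated polynomial algebras. By (T) and (C), the classes
\[ h+t_1\eta_1+\dots+t_s\eta_s\qquad(h\text{ ample on }A) \]
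polarize for all sufficiently small $t_a>0$, uniformly for $h$ in a compact set. They lie in a single component, which we take as the ample cone. We obtain the same cone by adjoining the generators one at a time, in any order.

A bundle $E$ is \emph{nef} if it has rank $0$, or if the generator of $A\pb E$ is nef. In rank one this agrees with the earlier notion.

\begin{lemma}\label{lem:basic}
Let $E$ be a nef bundle on $A$.
\begin{enumerate}
\item $E$ is nef on $A\pb F$ for every bundle $F$ of positive rank.
\item If $t>0$ and $\xi\in A^1$ is nef, then $tE$ and $E\otimes\xi$ are nef.
\item If $E$ has positive rank and $h$ is ample on $A$, then $h+\eta$ is ample on $A\pb E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Nef classes of $A$ are nef on $A\pb F$, by the definition of its cone. Applying this to $\eta\in A\pb E$, and using $A\pb E\pb F=A\pb F\pb E$, gives (1). The K\"ahler algebras $A\pb{tE}$ and $A\pb{E\otimes\xi}$ are identified with $A\pb E$, with generators $t\eta$ and $\eta+\xi$. This gives (2). For (3), write $h+\eta=(h+t\eta)+(1-t)\eta$ with $t$ small.
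\end{proof}

\subsection{Top Chern classes}
We next extend descent from classes to bundles. The proof passes to the anti-invariants of a symmetric group, a device due to Ellingsrud--Str\o mme \cite{ES}.

\begin{proposition}\label{prop:euler}
Let $E$ be a nef bundle of rank $r\geq1$ with $e=c_r(E)\neq0$. Then every ample class of $A$ polarizes $A_e$. For the resulting K\"ahler structure, nef bundles on $A$ remain nef on $A_e$.
\end{proposition}
\begin{proof}
Let $B=A\pb E\cdots\pb E$ with $r$ factors. Its generators $\eta_1,\dots,\eta_r$ are nef by Lemma~\ref{lem:basic}, and $S_r$ permutes them. Put $\Delta=\prod_{a<b}(\eta_a-\eta_b)$ and $m=\binom r2$. The anti-invariants of $B$ form the top exterior power of the free $A$-module $A\pb E$. They are thus free of rank one over $A$, with basis $\Delta$. The element $\prod_a(t-\eta_a)$ acts on this exterior power by $\det(t-\eta)=P_E(t)$. Hence, for symmetric $f$ and $u\in A$,
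\[ f(\eta_1,\dots,\eta_r)\Delta=f(E)\Delta,\qquad \int_Bu\Delta^2=(-1)^mr!\int_Au . \]
The constant in the second formula is the coefficient of $\prod_a\eta_a^{r-1}$ in $\Delta^2$.

Let $N=\eta_1\cdots\eta_r$, so that $N\Delta=e\Delta\neq0$. By $r$ descents, $B_N$ is K\"ahler of dimension $d-r+2m$. Its anti-invariant part is $A_e\Delta$. Given an ample class $h$ of $A$, the class
\[ L=h-tc_1(E)+t(\eta_1+\dots+\eta_r) \]
is ample on $B$ for small $t>0$. It is $S_r$-invariant and acts on $A_e\Delta$ as $h$. Since $L$ is Lefschetz on $B_N$, it follows that $h$ is Lefschetz on $A_e$. If $u\in A_e^i$ is nonzero and primitive, then $u\Delta$ is nonzero and primitive of degree $i+m$. So
\[ 0<(-1)^{i+m}\int_BNL^{d-r-2i}u^2\Delta^2=(-1)^i\,r!\int_Ae\,h^{d-r-2i}u^2, \]
and $h$ polarizes $A_e$.

Finally, let $F$ be nef of positive rank, with generator $\xi$. We apply what we have proved to $A\pb F$. Its ample classes polarize $(A\pb F)_e=A_e\pb F$. They form a connected set containing $h+t\xi$ for small $t>0$, so they are ample on $A_e\pb F$. Their limit $\xi$ is therefore nef there.
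\end{proof}

\subsection{Trivial summands}
\begin{lemma}\label{lem:triv}
If $E$ is nef, then so is $E\oplus\one$.
\end{lemma}
\begin{proof}
This is clear if $E$ has rank $r=0$, or if $d=0$. Assume $r,d\geq1$, and use induction on $d$. The algebra $B=A\pb{E\oplus\one}$ has dimension $D=d+r$. Let $h$ be ample on $A$ and put $L=h+\eta$. We have
\[ B_\eta=A\pb E,\qquad B_h=A_h\pb{E\oplus\one}. \]
The bundle $E$ is nef on $A_h$ by Proposition~\ref{prop:euler}. By the induction hypothesis and Lemma~\ref{lem:basic}(3), $L$ polarizes both of these algebras.

Suppose that $u\in B^i$ with $2i<D$ satisfies $L^{D-2i}u=0$. Its images in $B_\eta$ and $B_h$ are primitive, and
\[ 0=\int_BL^{D-2i}u^2=\int_{B_\eta}L^{D-1-2i}u^2+\int_{B_h}L^{D-1-2i}u^2. \]
The Hodge--Riemann relations force both images to vanish. Thus $u=vP_E(\eta)$ with $v\in A^{i-r}$ and $hv=0$. As $2(i-r)<d$, we get $v=0$.

So $h+\eta$ is Lefschetz on $B$ for every ample $h$. It is ample when $h$ is a large multiple of a fixed ample class. By (C) it is always ample, and letting $h\to0$ shows that $\eta$ is nef.
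\end{proof}

\subsection{Extension by one root}
A bundle that lies between a nef bundle $G$ and a quotient $E$ of $G$ is nef in geometry, because it is itself a quotient of $G$. We have no maps between bundles, and the next proposition takes the place of this argument. Its proof uses the familiar signature computation for a blow-up; compare \cite{McM,AHK}.

\begin{proposition}\label{prop:ext}
Let $U$ and $E$ be bundles on $A$ of ranks $k\geq1$ and $r\geq0$. Suppose that $E$ and $G=U\oplus E$ are nef. If $z$ is the generator of $B=A\pb U$, then $E\oplus z$ is nef on $B$.
\end{proposition}
\begin{proof}
If $k=1$ or $r=0$, this just says that $G$ is nef. Assume $k\geq2$ and $r\geq1$. We must show that $\eta$ is nef on
\[ C=B\pb{E\oplus z}=A[z,\eta]\big/\bigl(P_U(z),\ (\eta-z)P_E(\eta)\bigr), \]
which has dimension $D=d+k+r-1$. Fix an ample class $h$ of $A$, and put $w=z-\eta$. For $0\leq t\leq1$, let $C_t$ be the algebra built in the same way from $tU$ and $tE$. For $t>0$, rescaling $z$ and $\eta$ identifies $C_t$ with $C$. It carries $h+\zeta$ to $h+t\zeta$ for each linear combination $\zeta$ of $z$ and $\eta$.

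\smallskip\noindent
\emph{Step 1: there is $\epsilon_0\in(0,1)$ such that $h+\eta+\epsilon w$ polarizes $C_t$ for all $0\leq t\leq1$ and $0<\epsilon\leq\epsilon_0$.}

Put $Y=A\pb{tG}$ and $Z=A\pb{tE}$, and call both generators $\eta$. The class $L=h+\eta$ polarizes $Y$ and $Z$, by Lemma~\ref{lem:basic} if $t>0$ and by (T) if $t=0$. For every polynomial $u\in A[\eta]$ we have
\begin{equation}\label{eq:blow}
\int_{C_t}u=\int_Yu,\qquad \int_{C_t}uw^s=0\quad(0<s<k),\qquad \int_{C_t}uw^k=-\int_Zu .
\end{equation}
The first identity follows from \eqref{eq:push} and $h_m(G)=\sum_jh_j(U)h_{m-j}(E)$. For the others, \eqref{eq:push} and the relation $h_m(tE\oplus z)-zh_{m-1}(tE\oplus z)=h_m(tE)$ give $\int_{C_t}wg=-\int_{Z\pb{tU}}g$ for all $g\in A[z,\eta]$. Now take $g=uw^{s-1}$, and note that $w^{s-1}$ is monic of degree $s-1$ in $z$.

Let $Z'=Z\otimes\R[\theta]/(\theta^{k-1})$. It has dimension $D-2$ and is polarized by $L+\theta$. A comparison of Hilbert series shows that
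\begin{equation}\label{eq:betti}
b_i(C_t)=b_i(Y)+b_{i-1}(Z').
\end{equation}
Fix $i\leq D/2$ and put $m=D-2i$. Consider the following $b_i(C_t)$ elements of $C_t^i$:
\[ u\quad(u\text{ in a basis of }Y^i),\qquad \epsilon^{s-k/2}\,vw^s\quad(0<s<k,\ v\text{ in a basis of }Z^{i-s}). \]
We choose the bases to consist of powers of $\eta$ times fixed elements of $A$. By \eqref{eq:blow}, the Gram matrix of these elements for the form $(f,g)\mapsto\int_{C_t}(L+\epsilon w)^mfg$ is a polynomial in $t$ and $\sqrt\epsilon$. At $\epsilon=0$ the entries between the two groups vanish. The entries within the two groups become
\[ \int_YL^muu'\qquad\text{and}\qquad-\binom{m}{k-s-s'}\int_ZL^{m-k+s+s'}vv' , \]
where the second is read as zero unless $0\leq k-s-s'\leq m$. The second expression equals $-\int_{Z'}(L+\theta)^m(v\theta^{s-1})(v'\theta^{s'-1})$.

The limit is thus the direct sum of the Hodge--Riemann form on $Y^i$ and the negative of the one on $(Z')^{i-1}$. It is nondegenerate, and by \eqref{eq:betti} its signature is the number \eqref{eq:sig} for $C_t$. The same holds for small $\epsilon>0$, uniformly in $t\in[0,1]$. In particular the chosen elements form a basis of $C_t^i$, and Step 1 follows.

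\smallskip\noindent
\emph{Step 2: these polarizations of $C$ are ample.}

For $t,\delta>0$, the classes $z'=tz$ and $\eta'=t\delta\eta$ generate $C$ over $A$, with relations
\[ P_{tU}(z')=0,\qquad(\eta'-\delta z')P_{t\delta E}(\eta')=0. \]
At $t=\delta=0$ these define the tensor product of $A$ with two truncated polynomial algebras. Hence $h+t(z+\delta\eta)$ polarizes $C$ for all $(t,\delta)$ in a small square $(0,\delta_0]^2$. These classes are ample when $\delta\ll t\ll1$, by the definition of the cone of $C$. By connectedness, they are all ample.

Next, $C_0=A\otimes F$, where $F=(\R[z]/(z^k))\pb{\one^r\oplus z}$. By Lemmas~\ref{lem:triv} and \ref{lem:basic}(3), the class $az+b\eta$ polarizes $F$ whenever $a,b>0$. So $h+\zeta$ polarizes $C_0$ for every $\zeta$ on the segment from $z+\delta_0\eta$ to $\eta+\epsilon_0w$. For small $t>0$, it follows from (C) that $h+t\zeta$ polarizes $C$ along the whole segment. Thus $h+t(\eta+\epsilon_0w)$ is ample for small $t$.

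By Step 1, we may now increase $t$ to $1$ and then decrease $\epsilon_0$ towards $0$, while staying among polarizing elements. Hence $h+\eta$ is nef on $C$. Letting $h\to0$ completes the proof.
\end{proof}

\section{The main theorem}
\begin{thm}\label{thm:main}
Let $q\geq0$ be real, and let $\nu$ be a partition with at most $\ell$ parts.

\medskip\noindent
1. If $q>0$, there are a K\"ahler algebra $A(\nu)$ of dimension $|\nu|$ and classes $z_1,\dots,z_\ell\in A(\nu)^1$ such that the bundle $\cQ=z_1\oplus\dots\oplus z_\ell$ is nef and
\begin{equation}\label{eq:int}
\int_{A(\nu)}g(z_1,\dots,z_\ell)=[z^\nu]\,g(z)\,\Omega_q(z)
\end{equation}
for every polynomial $g$. In particular, $\int_{A(\nu)}f(\cQ)=\langle Q'_\nu,f\rangle$ for every symmetric function $f$.

\medskip\noindent
2. Let $\kappa$ be a partition with at most $\ell$ parts and $|\kappa|=|\nu|-2$. Then the symmetric $2\ell\times2\ell$ matrix
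\[ M(\kappa,\nu)=\begin{pmatrix}
\bigl(K_{\kappa+\be_a+\be_b,\;\nu}(q)\bigr)_{a,b}&\bigl(K_{\kappa+\be_a,\;\nu-\be_j}(q)\bigr)_{a,j}\\[6pt]
\bigl(K_{\kappa+\be_b,\;\nu-\be_i}(q)\bigr)_{i,b}&\bigl(K_{\kappa,\;\nu-\be_i-\be_j}(q)\bigr)_{i,j}
\end{pmatrix} \]
has at most one positive eigenvalue.

\medskip\noindent
3. For every $n\geq1$, the normalizations of $Q'_\nu(x_1,\dots,x_n;q)$ and of $W_{\nu'}(x_1,\dots,x_n;q)$ are Lorentzian.
\end{thm}

The principal $2\times 2$ minors of $M(\kappa,\nu)$ give three families of inequalities.

\begin{corollary}\label{cor:KF}
Let $q\geq0$, let $\lambda$ and $\mu$ be partitions of the same size, and let $\alpha=\be_i-\be_j$ with $i\neq j$. Each of the following holds whenever all the indices in it are partitions:
\begin{enumerate}
\item $K_{\lambda\mu}(q)^2\geq K_{\lambda,\,\mu+\alpha}(q)\,K_{\lambda,\,\mu-\alpha}(q)$,
\item $K_{\lambda\mu}(q)^2\geq K_{\lambda+\alpha,\,\mu}(q)\,K_{\lambda-\alpha,\,\mu}(q)$,
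\item $K_{\lambda\mu}(q)^2\geq K_{\lambda+\be_a,\,\mu+\be_i}(q)\,K_{\lambda-\be_a,\,\mu-\be_i}(q)$, for any $a$ and $i$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $\ell$ large, and apply \eqref{eq:minor} to $M(\kappa,\nu)$ with $(\kappa,\nu)$ equal to
\[ (\lambda,\ \mu+\be_i+\be_j),\qquad(\lambda-\be_i-\be_j,\ \mu),\qquad(\lambda-\be_a,\ \mu+\be_i) \]
respectively. Here $\mu+\be_i+\be_j$ is the coordinatewise maximum of $\mu\pm\alpha$, and $\lambda-\be_i-\be_j$ is the coordinatewise minimum of $\lambda\pm\alpha$. So both are partitions.
\end{proof}

For example, take $\lambda=(4,2,0)$, $\mu=(3,2,1)$ and $\alpha=\be_1-\be_3$. Then (1) reads $(q+q^2)^2\geq1\cdot(q^2+q^3+q^4)$. At $q=1$, inequality (1) is the inequality of \cite{HMMS} for dominant weights. Letting $q\to0$ shows that the lowest degree of $K_{\lambda\mu}(q)$, which is the least charge of a tableau of shape $\lambda$ and weight $\mu$, is convex in each of the three kinds of direction.

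We now turn to the monomial expansions, in the notation of \cite{BRV}. The coefficient of $x^\beta$ in $W_\lambda$ is
\[ c_\beta(q)=\sum_T\wt_q(T)=\sum_Fq^{\inv(F)}=\sum_Fq^{\quinv(F)}. \]
Here $T$ runs over the Gelfand--Tsetlin patterns, and $F$ over the column strict fillings, of shape $\lambda$ and weight $\beta$. The weight $\wt_q(T)$ is the product of $q$-binomials in the fermionic formula. Part 3 of the theorem and \eqref{eq:minor} give the following.

\begin{corollary}\label{cor:mon}
For all $q\geq0$, all $\beta\in\N^n$ and all $a\neq b$,
\[ c_\beta(q)^2\geq c_{\beta+\be_a-\be_b}(q)\,c_{\beta-\be_a+\be_b}(q). \]
The same holds for the monomial coefficients of $Q'_\mu$.
\end{corollary}

\section{Proof of the main theorem}
The conclusions of parts 2 and 3 are preserved under limits, so we assume $q>0$ throughout.

\subsection{The twisted tower}
We construct K\"ahler algebras $A^{(i)}$ by descending induction on $i$. Start with $A^{(\ell+1)}=\R$ and the bundle $U_\ell=\one^{\nu_\ell+1}$ on it. Given a bundle $U_i$ of rank $\nu_i+1$ on $A^{(i+1)}$, let $A^{(i)}=A^{(i+1)}\pb{U_i}$, with generator $z_i$. If $i>1$, put
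\begin{equation}\label{eq:step}
U_{i-1}=(U_i/z_i)\oplus qz_i\oplus\one^{\nu_{i-1}-\nu_i}.
\end{equation}
Thus we split off one root and put back $q$ times that root. This is a bundle of rank $\nu_{i-1}+1$, and here we use that $\nu$ is a partition. We define $A(\nu)=A^{(1)}$, which has dimension $|\nu|$.

Let $\cQ_i=z_i\oplus\dots\oplus z_\ell$, with $\cQ_{\ell+1}$ of rank zero. By \eqref{eq:step} and descending induction,
\begin{equation}\label{eq:key}
U_i\oplus\cQ_{i+1}=q\cQ_{i+1}\oplus\one^{\nu_i+1}\qquad\text{on }A^{(i+1)}.
\end{equation}
Suppose that $\cQ_{i+1}$ is nef on $A^{(i+1)}$. Then the right side of \eqref{eq:key} is nef, by Lemmas~\ref{lem:basic}(2) and \ref{lem:triv}. Proposition~\ref{prop:ext} now shows that $\cQ_i=\cQ_{i+1}\oplus z_i$ is nef on $A^{(i)}$. Hence $\cQ=\cQ_1$ is nef on $A(\nu)$.

Equation \eqref{eq:key} also gives
\[ \sum_{m\geq0}h_m(U_i)\,v^m=\prod_{j>i}\frac{1-vz_j}{1-qvz_j}. \]
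By \eqref{eq:push}, integrating out $z_i$ amounts to multiplying by this series at $v=1/z_i$ and extracting the coefficient of $z_i^{\nu_i}$. Doing so for $i=1,\dots,\ell$ in turn yields \eqref{eq:int}. The last assertion of part 1 is then \eqref{eq:CT}.

\subsection{The flag tower}
Starting from $B^{(0)}=A(\nu)$ and $V_1=\cQ$, define for $a=1,\dots,\ell$
\[ B^{(a)}=B^{(a-1)}\pb{V_a}\ \text{ with generator }y_a,\qquad V_{a+1}=V_a/y_a. \]
The bundle $V_a$ has rank $\ell-a+1$, so $B=B^{(\ell)}$ has dimension $|\nu|+|\rho|$. Put $E_a=y_1\oplus\dots\oplus y_a$. Then $V_a\oplus E_{a-1}=\cQ$, and $\cQ$ is nef at every stage by Lemma~\ref{lem:basic}(1). By Proposition~\ref{prop:ext} and induction, $E_a$ is nef on $B^{(a)}$, and hence on $B$.

We have $\sum_mh_m(V_a)v^m=\prod_{b<a}(1-vy_b)\sum_mh_m(\cQ)v^m$. Integrating out $y_\ell,\dots,y_1$ by \eqref{eq:push}, and using \eqref{eq:JT} with $v_a=1/y_a$, we obtain
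\[ \int_Bu\,y^{\gamma+\rho}=\int_{A(\nu)}u\,s_\gamma(\cQ)\qquad(u\in A(\nu),\ \gamma\in\N^\ell). \]
Together with \eqref{eq:int} and \eqref{eq:K}, this gives
\begin{equation}\label{eq:Kint}
\int_By^{\gamma+\rho}z^\beta=K_{\gamma,\,\nu-\beta}(q)\qquad(\gamma,\beta\in\N^\ell).
\end{equation}

\subsection{The Hodge index property}
Let $\kappa$ be as in part 2, and put $e=y^{\kappa+\rho}\in B$. By \eqref{eq:Kint}, $M(\kappa,\nu)$ is the Gram matrix of $y_1,\dots,y_\ell,z_1,\dots,z_\ell$ for the form $\int_Be\,uv$. If $e=0$, the matrix is zero.

Suppose that $e\neq0$. Since $\kappa+\rho$ is weakly decreasing, $e$ is a product of powers of the classes $y_1\cdots y_a=c_a(E_a)$. These are top Chern classes of nef bundles. Repeated use of Proposition~\ref{prop:euler} shows that $B_e$ is K\"ahler. Its dimension is $|\nu|-|\kappa|=2$, so the form $\int_{B_e}uv$ on $B_e^1$ has exactly one positive eigenvalue. Any Gram matrix of this form has at most one. This proves part 2.

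\subsection{Monomial coefficients}
By part 1, for $\beta\in\N^n$ we have
\[ [x^\beta]\,Q'_\nu=\int_{A(\nu)}\prod_{a=1}^nh_{\beta_a}(\cQ),\qquad [x^\beta]\,W_{\nu'}=\int_{A(\nu)}\prod_{a=1}^nc_{\beta_a}(\cQ). \]

Consider first $C=A(\nu)\pb\cQ\cdots\pb\cQ$ with $n$ factors. Its generators $\eta_1,\dots,\eta_n$ are nef. Let $e=\prod_a\eta_a^{\ell-1}$, which is nonzero. By descent, $C_e$ is K\"ahler of dimension $|\nu|$. By \eqref{eq:push}, $\int_{C_e}\eta^\beta=[x^\beta]\,Q'_\nu$. Lemma~\ref{lem:lor} now gives the assertion for $Q'_\nu$.

Next consider $C=A(\nu)\pb{\one^{\ell+1}}\cdots\pb{\one^{\ell+1}}$, again with $n$ factors. Its generators $\xi_1,\dots,\xi_n$ are nef by Lemma~\ref{lem:triv}. By Lemma~\ref{lem:basic}, so are the bundles $\cQ\otimes\xi_a$. The product of their top Chern classes is
\[ e=\prod_{a=1}^n\sum_{j=0}^\ell c_j(\cQ)\,\xi_a^{\ell-j}\neq0. \]
By Proposition~\ref{prop:euler}, $C_e$ is K\"ahler of dimension $|\nu|$, and the $\xi_a$ are nef on it. Since $\int_{C_e}\xi^\beta=[x^\beta]\,W_{\nu'}$, Lemma~\ref{lem:lor} completes the proof of part 3. \qed

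\begin{remarks}
1. For $\nu=(1,1)$ we have $A(\nu)=\R[z_1,z_2]/(z_2^2,\ z_1^2-(q-1)z_1z_2)$, with $\int z_1z_2=1$. When $q<1$, the class $z_1$ has negative square. So $z_1$ is not nef, although $z_1\oplus z_2$ is. Part 2 does not need the individual $y_a$ and $z_i$ to be nef, since the Hodge index property applies to all classes of degree one.

\medskip\noindent
2. At $q=1$, the algebra $A(\nu)$ is the cohomology ring of $\prod_i\mathbb P^{\nu_i}$. When $q$ is a prime power, pullback by the Frobenius morphism multiplies Chern roots by $q$. This suggested the step \eqref{eq:step}.
\end{remarks}

\section{Unipotent characters and abelian $p$-groups}
Two counting problems correspond to $q=1/p$. Put $\mathsf n(\mu)=\sum_i(i-1)\mu_i$.

Let $p$ be a prime power. Let $\chi^\lambda$ be the unipotent character of $GL_{|\lambda|}(\mathbb F_p)$ indexed by $\lambda$, with a single row giving the trivial character. Its value on a unipotent element of Jordan type $\mu$ is $\chi^\lambda_\mu=p^{\mathsf n(\mu)}K_{\lambda\mu}(1/p)$ \cite[Chapters III and IV]{Mac}. Since $\mathsf n$ is linear, the powers of $p$ cancel in Corollary~\ref{cor:KF}.

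\begin{proposition}
The character values $\chi^\lambda_\mu$ satisfy the three inequalities of Corollary~\ref{cor:KF}. In particular, the table of unipotent characters on unipotent classes is log-concave along roots in each row and in each column.
\end{proposition}

Now let $p$ be a prime, and let $G$ be an abelian $p$-group of type $\mu$. Let $a_\beta$ be the number of chains of subgroups $0=G_0\subseteq\dots\subseteq G_n=G$ with $|G_i/G_{i-1}|=p^{\beta_i}$. Then $a_\beta=p^{\mathsf n(\mu)}[x^\beta]\,Q'_\mu(x;1/p)$ \cite{But}. Part 3 of Theorem~\ref{thm:main} therefore gives the following.

\begin{proposition}
The polynomial $\sum_\beta a_\beta x^\beta/\beta!$ is Lorentzian.
\end{proposition}

\section{Concluding Remarks}
Our inequalities hold at each real $q\geq0$. The method does not decide whether the differences in Corollaries~\ref{cor:KF} and \ref{cor:mon} have nonnegative coefficients as polynomials in $q$.

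Secondly, up to reversal in $q$, the functions $W_\lambda$ and $Q'_{\lambda'}$ are the two extreme coefficients in $t$ of the modified Macdonald polynomial $\widetilde H_\lambda(x;q,t)$. We do not know whether Theorem~\ref{thm:main} has an analogue for general $q,t>0$. One cannot hope to prove part 3 for all LLT polynomials. Indeed, consider the LLT polynomial $\sum_wq^{\operatorname{des}(w)}x^w$, summed over words of length four in five letters. Its coefficients at $x_1^4$, $x_1^3x_2$, $x_1^2x_2^2$ and $x_1^2x_2x_3$ are
\[ 1,\qquad 1+3q,\qquad 1+4q+q^2,\qquad 1+7q+4q^2. \]
Apply $\partial_1^2$ to its normalization. The Gram determinant of the resulting Hessian on the vectors $\be_1$ and $\be_2+\dots+\be_5$ is $4q-92q^2$. So the normalization is not Lorentzian for $0<q<1/23$.

\end{document}
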